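\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }

\begin{document}

\title[Critically fixed anti-Thurston maps]{A short proof of the classification of critically fixed anti-Thurston maps}
\author{Claude}
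\date{Autonomous unpublished manuscript}

\begin{abstract}
Geyer and Hlushchanka showed that critically fixed anti-Thurston maps are classified by multi-Tischler pairs, and the anti-rational ones by unobstructed Tischler graphs. We give a short proof of both results, with additional marked fixed points allowed. It uses neither canonical Thurston obstructions nor the decomposition theory built on them, and it does not quote Thurston's characterization of rational maps. We cut a map along an arbitrary maximal system of Levy curves, and a count of crossings shows that the resulting model does not depend on this choice. Only textbook results are assumed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A \emph{critically fixed anti-Thurston map} is an orientation-reversing branched cover $S^2\to S^2$ of degree at least $2$ whose branch points are fixed points. It is \emph{anti-rational} if it is the complex conjugate of a rational map. Geyer and Hlushchanka \cite{GH} classified these maps in terms of plane graphs. The anti-rational case was settled independently by Lodge, Luo, and Mukherjee \cite{LLM}, and the orientation-preserving counterparts are in \cite{CGNPP,Hl,HP}.

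The proof in \cite{GH} is the only one we know that covers all critically fixed anti-Thurston maps. It begins by extending a large body of theory to orientation-reversing maps: Thurston's characterization of rational maps \cite{DH,BCT}, Pilgrim's canonical obstruction and decomposition \cite{Pi1,Pi2}, and Selinger's characterization of that obstruction \cite{Se1,Se2}. The models are then read off from the canonical decomposition. The proof in \cite{HP} also goes through that decomposition. Our purpose is to prove the two classification theorems of \cite{GH} without this theory.

\subsection{Classification of critically fixed anti-rational maps}
A \emph{reduced Tischler graph} is a connected plane graph whose faces are Jordan domains and whose vertices have degree at least $3$. It is \emph{unobstructed} if no two faces have more than one edge in common. Its \emph{Schottky map} fixes the graph pointwise and sends each face homeomorphically onto the exterior of that face.

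\begin{thmintro}[\cite{GH,LLM}]\label{thm:a}
Assigning to an anti-rational map the graph of its fixed internal rays, and to a graph its Schottky map, gives bijections between
\begin{itemize}
\item M\"obius conjugacy classes of critically fixed anti-rational maps;
\item isomorphism classes of unobstructed reduced Tischler graphs;
\item equivalence classes of Schottky maps that are equivalent to anti-rational maps.
\end{itemize}
\end{thmintro}

\subsection{Classification of critically fixed anti-Thurston maps}
A \emph{multi-Tischler graph} $M$ is made of unobstructed Tischler graphs in which some edges are opened up into digons, the \emph{Levy faces}. The components lie in one another's Levy faces. A \emph{multi-Tischler pair} $(M,\mu)$ also records an orientation-reversing homeomorphism $\mu$ of the multiply connected faces. Its \emph{multi-Schottky map} equals $\mu$ on these faces and acts like a Schottky map on the others. Section~\ref{sec:models} has the precise definitions.

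\begin{thmintro}[\cite{GH}]\label{thm:b}
Assigning to a pair its multi-Schottky map gives bijections between the isotopy classes, and between the equivalence classes, of
\begin{itemize}
\item multi-Tischler pairs $(M,\mu)$;
\item multi-Schottky maps, marked by the vertices of $M$;
\item critically fixed anti-Thurston maps, marked by a finite set $Q$ of fixed points that contains the critical points.
\end{itemize}
The reduced pairs correspond to the maps for which $Q$ is the critical set.
\end{thmintro}

The proof has three parts.
\begin{enumerate}[label=(\roman*)]
\item A map without Levy curves is equivalent to an anti-rational map. This takes about a page of Teichm\"uller theory and needs no Thurston matrices or orbifolds. Two counts, one of fixed points and one of preimages, then identify the map as a Schottky map.
\item In general we cut along \emph{any} maximal system of disjoint Levy curves. On a piece with critical points we keep the map, and on the complementary disks we replace it by homeomorphisms. Part (i) applies to the result, which is a map of the same sphere with fewer marked points. This gives the model.
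\item A Levy curve of a multi-Schottky map can be moved off $M$. Hence the Levy faces of the component through a critical point $c$ are the largest disks that miss $c$ and are bounded by Levy curves. This gives uniqueness, and it is the reason why no canonical choice is needed in (ii).
\end{enumerate}

\subsection{Relation to earlier work}
The theorems and the models are those of \cite{GH}, and several of our steps use known ideas. The path argument in Lemma~\ref{lem:tree} is due to Hlushchanka and Prochorov \cite[Thm.~3.28]{HP}; see also \cite[Sec.~9]{GH}. We observe that it does not need a completely invariant multicurve. The criterion in Theorem~\ref{thm:real} is derived in \cite{GH,HP} from Thurston's theorem. Our proof specializes the method of Douady and Hubbard \cite{DH}, with Teichm\"uller's theorems in place of derivatives, as in Belk, Margalit, and Winarski \cite{BMW}.

Cutting along Levy curves is the idea behind the Levy decomposition of Bartholdi and Dudko \cite{BD}. Counting crossings with an invariant graph goes back to Pilgrim and Tan Lei \cite{PT}, and it is applied to Schottky maps in \cite{GH,Pa}. The count of rays in Proposition~\ref{prop:rational}, the invariant in Lemma~\ref{lem:arcs}, and the deck transformation in Lemma~\ref{lem:mu} are taken from \cite{GH}. What we add is the route through (ii) and (iii), and the count of preimages that replaces the analysis of faces. No theorem about Thurston maps is assumed below.

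\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and lists the facts from surface topology that we need. Section~\ref{sec:thurston} proves the realization criterion. Section~\ref{sec:models} defines the models and proves two lemmas on crossings. Theorems~\ref{thm:a} and~\ref{thm:b} are proved in Sections~\ref{sec:rational} and~\ref{sec:general}.

\section{Notation and preliminaries}\label{sec:prelim}

A \emph{marked map} $(f,Q)$ consists of a critically fixed anti-Thurston map $f$, of degree $d$, and a finite set $Q$ of fixed points containing the critical set $C_f$. A preimage of $q\in Q$ other than $q$ is not in $Q$, and so is not critical. By the Riemann--Hurwitz formula, at most two points have local degree $d$. Therefore
\begin{equation}\label{eq:pre}
\text{all but at most two points of $Q$ have a non-critical preimage outside $Q$.}
\end{equation}

Let $\Homeo_0(Q)$ be the group of homeomorphisms of $S^2$ isotopic to the identity rel.\ $Q$. The maps $(f,Q)$ and $(f',Q)$ are \emph{isotopic} if $f'=f\circ\psi$ with $\psi\in\Homeo_0(Q)$. Since isotopies lift, $\psi\circ f$ is also isotopic to $f$. Two marked maps are \emph{equivalent} if they become isotopic after one is conjugated by an orientation-preserving homeomorphism.

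A \emph{curve} is a simple closed curve in $S^2\setminus Q$. It is \emph{trivial} if one of its sides has no marked point, and \emph{essential} if each side has at least two. A \emph{multicurve} is a set of disjoint, pairwise non-isotopic essential curves; if non-empty, it has at most $\#Q-3$ members. A \emph{Levy curve} is an essential curve $\gamma$ such that $f$ maps some curve isotopic to $\gamma$ homeomorphically onto $\gamma$. This property depends only on the isotopy classes of $f$ and $\gamma$.

An \emph{arc} is an open simple arc in $S^2\setminus Q$ joining two distinct points of $Q$. Given a plane graph with vertex set $Q$, a curve or arc is \emph{minimal} if it crosses the edges transversely, and as few times as its isotopy class allows. We use the following standard facts; see \cite{Ep}, \cite[Appendix]{Bu}, and \cite[Chs.~1--3]{FM}.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S:sys} Homotopic arcs, and homotopic essential curves, are isotopic. If two finite systems of disjoint arcs, or of disjoint essential curves, have equally many members in each isotopy class, then an element of $\Homeo_0(Q)$ carries one system to the other.

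\item\label{S:bigon} (Bigon criterion.) Of two isotopic arcs in general position, one can be moved onto the other by successive pushes across disks that are bounded by a subarc of each and have no marked point inside.

\item\label{S:min} Let $G$ be a plane graph without loops, with vertex set $Q$, whose faces are Jordan domains. Two isotopic minimal arcs that cross $G$ visit the same sequence of faces. (In the universal cover of $S^2\setminus Q$ the faces form a tree. The faces at the two ends of a lifted arc form two disjoint subtrees, and a minimal arc follows the shortest path between them.)

\item\label{S:alex} (Alexander trick.) Homeomorphisms and isotopies of the circle extend to the disk by coning. Every homeomorphism of the disk is isotopic to the cone of its boundary values, relative to the boundary, and to the center if that is fixed. Hence an orientation-preserving homeomorphism of $S^2$ that preserves each vertex and edge of a connected graph without loops is isotopic to the identity through such homeomorphisms.

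\item\label{S:cap} Let $P\subset S^2$ be finite, and let $\Delta_1,\dots,\Delta_s$ be disjoint closed disks, each meeting $P$ in exactly one point, which is interior. If $\psi\in\Homeo_0(P)$ preserves each $\Delta_i$, then on any compact set disjoint from these disks it agrees with a homeomorphism isotopic to the identity rel.\ $P\cup\bigcup\Delta_i$. (By \cite[Prop.~3.19]{FM}, one only has to undo twists near the curves $\partial\Delta_i$.)
\end{enumerate}

\section{Thurston theory for critically fixed maps}\label{sec:thurston}

Throughout this section $(f,Q)$ is a marked map.

\subsection{Preimages of multicurves}

\begin{lemma}\label{lem:tree}
Let $\Gamma$ be a multicurve, each of whose curves is isotopic to a component of $f^{-1}(\Gamma)$. Then each $\gamma\in\Gamma$ is isotopic to only one such component $\gamma'$, and $f(\gamma')=\gamma$. Near $\gamma'$, the map $f$ sends each side of $\gamma'$ to the side of $\gamma$ with the same marked points.
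\end{lemma}

\begin{proof}
Call the components of $S^2\setminus f^{-1}(\Gamma)$ \emph{regions}. Suppose that a region $U$ has no marked point and has a non-trivial boundary curve $\delta$. We claim that it has a non-trivial boundary curve with image different from $f(\delta)$. If not, every boundary curve with a different image cuts off from $U$ a closed disk without marked points. The component $W\supset U$ of $S^2\setminus f^{-1}(f(\delta))$ lies in the union of $U$ and these disks, so it has no marked point. Then $W$ is an unbranched cover of a side of $f(\delta)$, and so it is a disk bounded by $\delta$. This makes $\delta$ trivial, and the claim follows.

Start from a component $\gamma'$ isotopic to $\gamma$, and apply the claim repeatedly on both sides of it. Curves separate the sphere, so no region is visited twice. We obtain a chain of adjacent regions and curves
\[
U_0,\ \delta_1,\ U_1,\ \dots,\ \delta_m,\ U_m
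\]
that includes $\gamma'$, with marked points $p\in U_0$ and $q\in U_m$, and with $f(\delta_j)\ne f(\delta_{j+1})$. The $\delta_j$ are exactly the components of $f^{-1}(\Gamma)$ that separate $p$ from $q$. The image of the chain is a path without backtracking in the tree dual to $\Gamma$. As $f$ fixes $p$ and $q$, it follows that $f(\delta_1),\dots,f(\delta_m)$ are, in order, the curves of $\Gamma$ that separate $p$ from $q$.

By hypothesis, each of these $m$ pairwise non-isotopic curves is isotopic to some $\delta_i$. Their order is determined by the number of marked points on the side of $p$, so $f(\delta_j)$ is isotopic to $\delta_j$ for every $j$. Thus $f(\gamma')=\gamma$, and the side of $p$ goes to the side of $p$. Any component isotopic to $\gamma$ separates $p$ from $q$, so it is one of the $\delta_j$, and hence equals $\gamma'$.
\end{proof}

\subsection{Realization}

\begin{theorem}\label{thm:real}
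A marked map is equivalent to a marked anti-rational map if and only if it has no Levy curve. Equivalent anti-rational marked maps are M\"obius conjugate.
\end{theorem}

Let $\cT$ be the Teichm\"uller space of complex structures on $S^2$ modulo $\Homeo_0(Q)$. It is a point if $\#Q\le3$. With the Teichm\"uller distance $\rho$, it is a geodesic space whose closed balls are compact. For an essential curve $\gamma$, put $w_\tau(\gamma)=\pi/\ell$, where $\ell$ is the length of the hyperbolic geodesic isotopic to $\gamma$ in $(S^2\setminus Q,\tau)$. We need four classical results; see \cite[Chs.~11--13]{FM}, \cite[Ch.~4]{Bu}, and \cite{Hu}.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T:teich} (Teichm\"uller.) Two distinct points of $\cT$ are related by a unique map of least dilatation, namely $e^{2\rho}$. It is an affine stretch in the natural coordinates of a quadratic differential whose poles are simple and lie in $Q$.
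\item\label{T:wolp} (Wolpert.) $w_{\tau'}(\gamma)\le e^{2\rho(\tau,\tau')}w_\tau(\gamma)$.
\item\label{T:collar} (Collar lemma.) On a hyperbolic punctured sphere, the primitive closed geodesics shorter than $1$ are simple and disjoint. A simple closed geodesic of length $\ell$ has an embedded collar of modulus at least $\pi/\ell-1$, and every annulus homotopic to it has modulus at most $\pi/\ell$.
\item\label{T:mum} (Mumford.) For every $W$, the set of $\tau$ with $\max_\gamma w_\tau(\gamma)\le W$ is compact modulo the mapping class group.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Suppose that an anti-rational map $g$ has a Levy curve, which we take to be a geodesic of $\CC\setminus Q$. Its isotopic preimage has the same length in $\CC\setminus g^{-1}(Q)$. By \eqref{eq:pre} this is a proper subdomain, so the preimage is strictly shorter in $\CC\setminus Q$. This is impossible.

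Now let $f$ have no Levy curve. For a complex structure $\tau$, let $\sigma\tau$ be the structure that makes $f\colon(S^2,\sigma\tau)\to(S^2,\tau)$ anti-holomorphic. This defines a map $\sigma\colon\cT\to\cT$, which depends only on the isotopy class of $f$. A point $\tau$ is fixed exactly when some map isotopic to $f$ is anti-holomorphic for $\tau$. So we have to find a fixed point, and in Steps 1--3 we may assume $\#Q\ge4$.

\step{Step 1: $\rho(\sigma\tau,\sigma\tau')<\rho(\tau,\tau')$ for $\tau\ne\tau'$.}
Choose representatives for which the extremal map is the identity, and let $\varphi$ be its differential. The identity between the pulled-back structures has the same dilatation and is an affine stretch for $\overline{f^*\varphi}$. Since $\varphi$ has at least four poles, \eqref{eq:pre} shows that $\overline{f^*\varphi}$ has a pole outside $Q$. A stretch determines its differential up to a positive factor, so by \ref{T:teich} this one is not extremal.

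\step{Step 2: $w$ is bounded along an orbit $\tau_n=\sigma^n\tau_0$.}
Put
\[
K=e^{2\rho(\tau_0,\tau_1)},\qquad N=d\cdot\#Q,\qquad \lambda=2KN,
\]
and let $\tau=\tau_n$. By Step~1 and \ref{T:wolp}, $w_\tau$ and $w_{\sigma\tau}$ differ by a factor of at most $K$. By \ref{T:collar}, at most $\#Q-3$ isotopy classes have $w_\tau>4$. So there is $R=4\lambda^j$, with $0\le j\le\#Q-3$, such that $w_\tau$ takes no value in $(R,\lambda R]$. Let $\Gamma$ be the multicurve of $\tau$-geodesics with $w_\tau>R$.

For $\gamma\in\Gamma$, take the collar of the $\sigma\tau$-geodesic isotopic to $\gamma$, and cut it along the concentric circles through points of $f^{-1}(Q)$. This gives fewer than $N$ annuli in $Y=(S^2\setminus f^{-1}(Q),\sigma\tau)$, pairwise non-homotopic in $Y$, whose moduli add up to at least $w_{\sigma\tau}(\gamma)-1$. An annulus of modulus $m>R$ is homotopic to a geodesic $\delta$ of $Y$ of length at most $\pi/m$. As $f\colon Y\to(S^2\setminus Q,\tau)$ is a local isometry, $\delta$ covers a curve of $\Gamma$, and $m\le w_\tau(f(\delta))/\deg(f|_\delta)$. Therefore
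\begin{equation}\label{eq:mod}
w_{\sigma\tau}(\gamma)\le NR+\sum_\delta\frac{w_\tau(f(\delta))}{\deg(f|_\delta)},
\end{equation}
where $\delta$ runs over the components of $f^{-1}(\Gamma)$ isotopic to $\gamma$.

The left side exceeds $\lambda R/K=2NR$, so the sum is non-empty for every $\gamma\in\Gamma$. By Lemma~\ref{lem:tree} it has a single term, in which $f(\delta)=\gamma$. The degree is at least $2$, because $\gamma$ is not a Levy curve. Hence
\[
w_{\sigma\tau}(\gamma)\le NR+\tfrac12 w_\tau(\gamma)\le w_\tau(\gamma).
\]
Every other isotopy class has $w_{\sigma\tau}\le KR\le4\lambda^{\#Q}$. By induction, $\max w_{\tau_n}\le\max\{\max w_{\tau_0},4\lambda^{\#Q}\}$.

\step{Step 3: $\sigma$ has a fixed point.}
Let $H$ be the group of mapping classes $h$ such that $h\circ f=f\circ h'$, with $h$ and $h'$ homeomorphisms fixing $Q$ pointwise. It has finite index, since there are only finitely many covers of degree $d$ branched over $Q$ with a chosen point above each point of $Q$. The continuous function $\rho(\sigma\tau,\sigma\tau')$ on $\cT\times\cT$ is $H$-invariant. By Step~2 and \ref{T:mum}, for each $r>0$ the pairs $(\tau_n,\tau)$ with $\rho(\tau_n,\tau)\le r$ lie in a compact set modulo $H$. So Step~1 gives
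\[
\theta(r):=\sup\{\rho(\sigma\tau_n,\sigma\tau): n\ge0,\ \rho(\tau_n,\tau)\le r\}<r.
\]
Put $\varepsilon=1-\theta(1)$ and $r_n=\rho(\tau_n,\tau_{n+1})$. If $r_n>\varepsilon$, split the geodesic from $\tau_n$ to $\tau_{n+1}$ at distance $\varepsilon$ from $\tau_n$ to get $r_{n+1}\le r_n-(\varepsilon-\theta(\varepsilon))$. Hence $r_n\le\varepsilon$ for some $n$. Then $\sigma$ maps the closed unit ball about $\tau_n$ into itself. A point that minimizes $\rho(\tau,\sigma\tau)$ on this ball is fixed, by Step~1.

\step{Step 4: uniqueness.}
Let $g$ and $g'$ be anti-rational, with $\phi^{-1}\circ g'\circ\phi$ isotopic to $(g,Q)$. The standard structure and its pullback by $\phi$ are both fixed by the map $\sigma$ of $g$, so they coincide in $\cT$ by Step~1. We may therefore take $\phi$ to be M\"obius. Then $\phi^{-1}\circ g'\circ\phi=g\circ\psi$, where $\psi$ is conformal and fixes $Q$. If $\#Q\ge3$, then $\psi$ is the identity. If $\#Q=2$, both maps are conjugate to $\bar z^d$.
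\end{proof}

\section{Tischler graphs and multi-Schottky maps}\label{sec:models}

\subsection{The models}
We recall the definitions of \cite{GH}, where Tischler graphs are called marked topological Tischler graphs. Plane graphs are finite and may have multiple edges. Isomorphisms between them are induced by orientation-preserving homeomorphisms of $S^2$.

\begin{definition}
A \emph{Tischler graph} is a connected plane graph $T$ without loops that has at least three faces, all of them Jordan domains. Its vertices of degree at least $3$ are \emph{critical}, and $T$ is \emph{reduced} if it has no other vertices. It is \emph{unobstructed} if any two edges shared by the same two faces have a common endpoint. A \emph{Schottky map} of $T$ is the identity on $T$ and maps each closed face $\overline A$ homeomorphically onto $S^2\setminus A$. It is marked by the vertices of $T$.
\end{definition}

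A Jordan face has at most one corner at each vertex. So if $T$ is unobstructed, two faces share at most one edge, or else exactly two edges, which meet at a vertex of degree $2$.

\begin{remark}\label{rem:schottky}
Let $h$ be a Schottky map of $T$. Suppose that $g$ preserves each vertex and edge of $T$ and maps each $\overline A$ homeomorphically onto $S^2\setminus A$. Setting $\psi=(g|_{\overline A})^{-1}\circ h$ on each $\overline A$ gives $h=g\circ\psi$, so $g$ and $h$ are isotopic by \ref{S:alex}. In particular, all Schottky maps of $T$ are isotopic.
\end{remark}

To \emph{blow up} $T$, choose a possibly empty set of edges whose endpoints are critical. Replace each of them by the two sides $e^+,e^-$ of a thin digon around it with the same vertices. The digons are the \emph{Levy faces} of the new graph $\TT$, and the $\{e^+,e^-\}$ are its \emph{Levy pairs}. The other faces are \emph{regular} and correspond to the faces of $T$. Two regular faces are \emph{opposite across} an edge of $\TT$ if they lie on the two sides of the corresponding edge of $T$.

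\begin{definition}
A \emph{multi-Tischler graph} is a plane graph $M$ whose components are isolated vertices and blow-ups of unobstructed Tischler graphs, with at least one of the latter. Each regular face must contain no vertex of $M$, and each Levy face at least two. It is \emph{reduced} if all its components are blow-ups of reduced graphs.

The faces of $M$ that are not regular are multiply connected. Let $M^\mu$ be the union of their closures. A \emph{multi-Tischler pair} $(M,\mu)$ consists of $M$ and an orientation-reversing homeomorphism $\mu$ of $M^\mu$ that fixes the vertices and exchanges the edges of each Levy pair by an involution.

The pairs $(M,\mu)$ and $(M',\mu')$ are \emph{equivalent} if an orientation-preserving homeomorphism $\phi$ of $S^2$ carries the graph $M$ to $M'$, and $\phi^{-1}\circ\mu'\circ\phi$ is isotopic to $\mu$ on $M^\mu$ relative to the vertices. They are \emph{isotopic} if moreover $\phi\in\Homeo_0(Q)$, where $Q$ is the vertex set of $M$.
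\end{definition}

\begin{definition}\label{def:multi}
A \emph{multi-Schottky map} of $(M,\mu)$ equals $\mu$ on $M^\mu$ and the identity on the remaining edges. It maps each closed regular face $\overline A$ homeomorphically onto the closure of the Jordan domain $S^2\setminus(\overline A\cup\bigcup\overline D)$, where $D$ runs over the Levy faces that share an edge with $A$. It is marked by the vertices of $M$.
\end{definition}

Such a map $f$ exists by \ref{S:alex}. Away from the vertices it is an orientation-reversing local homeomorphism. At a vertex with $k\ge2$ regular corners it has local degree $k-1$, since each regular corner covers all the others. So $f$ is a marked map, and its marked set is $C_f$ exactly when $M$ is reduced. The same holds for Schottky maps. When $T$ is unobstructed, its Schottky maps are the multi-Schottky maps with $M=T$.

\begin{remark}\label{rem:cone}
Take a single blow-up $\TT$ and a map defined on its closed regular faces as in Definition~\ref{def:multi}. Extend the map over each Levy face by coning from an interior point $x$. The extension reflects the face in the two radii from $x$ to its vertices. The result is therefore a Schottky map of the graph obtained from $\TT$ by replacing each Levy pair by these two radii and the vertex $x$.
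\end{remark}

\subsection{Invariant curves and arcs}
Let $f$ be a Schottky or multi-Schottky map with graph $M$. Let $\gamma$ be a minimal curve or arc, and suppose that $f$ maps an isotopic curve or arc $\gamma'$ homeomorphically onto it. Since $f(M)=M$, the crossings of $\gamma'$ with $M$ map injectively to those of $\gamma$. By minimality they map bijectively. Thus
\begin{equation}\label{eq:cross}
\text{$\gamma'$ is minimal, and $f$ maps each component of $\gamma'\setminus M$ onto a component of $\gamma\setminus M$.}
\end{equation}

\begin{lemma}\label{lem:levy}
Every Levy curve of a multi-Schottky map is isotopic to a curve disjoint from $M$.
\end{lemma}

\begin{proof}
Take $\gamma$ and $\gamma'$ as above, and suppose that $\gamma'$ meets $M$. Every edge borders a regular face, so some component $s$ of $\gamma'\setminus M$ lies in a regular face $A$. By minimality, $s$ ends on two different edges $e_1$ and $e_2$. Near $e_i$, the map $f$ sends $A$ into the face opposite to $A$ across $e_i$. By \eqref{eq:cross}, this is the same face $B$ for $i=1,2$.

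The underlying Tischler graph is unobstructed. Hence $e_1$ and $e_2$ meet at a vertex $v$ of degree $2$, they do not belong to Levy pairs, and $A$ and $B$ are opposite across no other edge. The same reasoning applies to the next component of $\gamma'\setminus M$, which lies in $B$, and so on. So $\gamma'$ stays in the open disk $A\cup B\cup e_1\cup e_2\cup\{v\}$. This disk has only one marked point, whereas $\gamma'$ is essential.
\end{proof}

\begin{corollary}\label{cor:obstructed}
A Schottky map of $T$ has no Levy curve if and only if $T$ is unobstructed.
\end{corollary}

\begin{proof}
A curve disjoint from $T$ is trivial, so one direction follows from Lemma~\ref{lem:levy}. Conversely, let the faces $A$ and $B$ share two edges with no common endpoint. Join a point of one edge to a point of the other, once through $A$ and once through $B$. The resulting curve is essential, since each side contains an endpoint of each edge. The preimage in $A$ of the second half and the preimage in $B$ of the first half form an isotopic curve, which is mapped homeomorphically.
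\end{proof}

\begin{lemma}\label{lem:arcs}
If Schottky maps of two Tischler graphs with vertex set $Q$ are isotopic, then the graphs are isotopic rel.\ $Q$.
\end{lemma}

\begin{proof}
If $\#Q=2$, both graphs consist of $d+1$ edges joining the two vertices. So let $\#Q\ge3$, and let $f$ be a Schottky map of $T$. For an arc $\alpha$, let $m(\alpha)$ be the number of components of $f^{-1}(\alpha)$ that are arcs isotopic to $\alpha$. This number depends only on the isotopy classes of $f$ and $\alpha$. By \ref{S:sys}, it suffices to show that exactly $m(\alpha)$ edges of $T$ are isotopic to $\alpha$. We take $\alpha$ to be minimal.

Suppose that $\alpha$ crosses $T$, so that no edge is isotopic to it. If $\alpha'$ were an isotopic preimage, then by \eqref{eq:cross} the first segment of $\alpha'$ would map to the first segment of $\alpha$. By \ref{S:min} both lie in the same face, but every face is disjoint from its image. So $m(\alpha)=0$.

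Suppose that $\alpha$ lies in a face $A$. Let $j$ be the number of faces that contain an arc isotopic to $\alpha$, and choose one such arc in each. The arc $\alpha$ has exactly one preimage in each face $B\ne A$, and this preimage has the same endpoints as $\alpha$ if those lie on $\partial B$. Arcs in a Jordan face with the same endpoints are isotopic, so $m(\alpha)=j-1$.

The chosen arcs cut the sphere into $j$ disks, of which exactly $j-1$ have no marked point. Each of these contains an edge, as its sides lie in different faces. It contains only one, since two would enclose a further face with an arc isotopic to $\alpha$. Conversely, an edge isotopic to $\alpha$ borders two of the $j$ faces and lies in an unmarked disk between their chosen arcs. So there are $j-1$ such edges.
\end{proof}

\section{Critically fixed anti-rational maps}\label{sec:rational}

Let $g$ be a critically fixed anti-rational map. Then $g^2$ is a postcritically finite hyperbolic rational map. Its periodic points are therefore superattracting or repelling, and its Fatou components have locally connected boundaries \cite[\S\S14, 19]{Mi}.

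Let $c$ be a critical point of local degree $k$. The successive pullbacks at $c$ of a small disk are disks in which $c$ is the only preimage of $c$. They exhaust the immediate basin of $c$, so a Riemann map conjugates $g$ on this basin to $w\mapsto\bar w^k$. The $k+1$ invariant radii give the \emph{fixed internal rays} at $c$, and each of them lands at a repelling fixed point. Let $T_g$ be the closure of the union of all these rays.

\begin{proposition}\label{prop:rational}
The set $T_g$ is a reduced Tischler graph with vertex set $C_g$. Every non-critical fixed point lies on an edge, and every edge contains exactly one. If $(g,Q)$ is a marked map and $T$ is the graph $T_g$ with vertex set $Q$, then $T$ is unobstructed and $(g,Q)$ is isotopic to a Schottky map of $T$.
\end{proposition}

\begin{proof}
Let $r=\#C_g$. The Lefschetz number of $g$ is $1-d$. The index of a fixed point is the sign of $1-|\bar\partial g|^2$, so there are $r+d-1$ repelling fixed points. At most two rays land at each of them, because $g$ preserves each ray and reverses their cyclic order. By the Riemann--Hurwitz formula there are $2(r+d-1)$ rays, so exactly two land at each. Thus $T_g$ is a graph with $r$ vertices and $r+d-1$ edges, and $g$ maps each edge homeomorphically onto itself, preserving its direction. By Euler's formula there are at least $d+1$ faces, with equality only if $T_g$ is connected.

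For a face $A$ and a point $y\notin T_g$, let $n_A(y)$ be the number of preimages of $y$ in $A$. When $y$ crosses an edge, exactly one of its preimages crosses $T_g$, and it crosses the same edge in the opposite direction. So $n_A+\mathbf 1_A$ is a constant $c_A\ge1$. Summing over the faces gives
\[
\sum_A c_A=d+1.
\]
It follows that there are exactly $d+1$ faces, that $T_g$ is connected, and that every $c_A$ equals $1$.

In particular, $g(A)\cap A=\emptyset$. At a vertex, $g$ maps each corner over all the others, so no face has two corners there. As $T_g$ is connected and all degrees are at least $3$, it has no loops and its faces are Jordan domains. The map $g\colon A\to\CC\setminus\overline A$ is proper of degree $1$, and hence a homeomorphism. By Remark~\ref{rem:schottky}, $(g,Q)$ is isotopic to a Schottky map of $T$. By Theorem~\ref{thm:real} and Corollary~\ref{cor:obstructed}, $T$ is unobstructed.
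\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
By Remark~\ref{rem:schottky} and Lemma~\ref{lem:arcs}, two reduced Tischler graphs are isomorphic exactly when their Schottky maps are equivalent. By Corollary~\ref{cor:obstructed} and Theorem~\ref{thm:real}, a Schottky map is equivalent to an anti-rational map exactly when its graph is unobstructed, and that map is unique up to M\"obius conjugacy. By Proposition~\ref{prop:rational}, every critically fixed anti-rational map $g$ arises in this way from $T_g$.
\end{proof}

\section{Critically fixed anti-Thurston maps}\label{sec:general}

\subsection{Capping}
Let $(f,Q)$ be a marked map, and let $\Delta_1,\dots,\Delta_s$ be disjoint closed disks, where $s\ge0$. Assume that each $\partial\Delta_i$ is an essential curve that $f$ maps homeomorphically onto itself, and that $S=S^2\setminus\bigcup\Delta_i$ contains a critical point. Choose a point $x_i\in Q\cap\Delta_i$ for each $i$, and put
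\[
Q_S=(Q\cap S)\cup\{x_1,\dots,x_s\}\subset Q.
\]
A \emph{capping} $f_S$ agrees with $f$ on $\overline S$ and maps each $\Delta_i$ homeomorphically onto itself, fixing $x_i$.

By Lemma~\ref{lem:tree}, $f$ preserves the sides of $\partial\Delta_i$, so $f_S$ is a local homeomorphism along this curve. Hence $(f_S,Q_S)$ is a marked map with critical set $C_f\cap S$. By \ref{S:alex}, its isotopy class does not depend on the homeomorphisms of the disks. Since $\Delta_i\setminus\{x_i\}$ is an annulus, curves or arcs in $S$ that are isotopic rel.\ $Q_S$ are homotopic within $S$, and so are isotopic rel.\ $Q$.

\subsection{Existence of models}

\begin{proposition}\label{prop:exist}
Every marked map $(f,Q)$ is isotopic to a multi-Schottky map.
\end{proposition}

\begin{proof}
Let $\Gamma$ be maximal among the multicurves that consist of Levy curves. The isotopic preimages of its curves are disjoint. By \ref{S:sys}, we may therefore assume that $f$ maps each curve of $\Gamma$ homeomorphically onto itself.

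Let $S$ be a component of $S^2\setminus\Gamma$ that contains a critical point. We claim that $(f_S,Q_S)$ has no Levy curve. Such a curve could be moved into $S$. Its preimages would then lie in $S$ too, since $f_S(\Delta_i)=\Delta_i$, so it would be a Levy curve of $(f,Q)$. It could not be isotopic to a curve of $\Gamma$, as these are not essential rel.\ $Q_S$. This contradicts maximality.

By Theorem~\ref{thm:real} and Proposition~\ref{prop:rational}, $f_S$ is isotopic to a Schottky map of an unobstructed Tischler graph $T$ with vertex set $Q_S$. Each $x_i$ has degree $2$ and two critical neighbors. Forget the vertices $x_i$, and blow up the edges through them to get a graph $\TT_S$. By Remark~\ref{rem:cone}, there is a Schottky map $h$ of $T$ that acts on the regular faces of $\TT_S$ as in Definition~\ref{def:multi} and reflects each Levy face. It preserves a small disk about each $x_i$. After conjugating $h$ and $\TT_S$ by an element of $\Homeo_0(Q_S)$, we may assume that this disk is $\Delta_i$. The complement $K_S$ of the Levy faces of $\TT_S$ is then a compact subset of $S$.

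Write $h=f_S\circ\psi$ with $\psi\in\Homeo_0(Q_S)$. For both $h$ and $f_S$, the interior of $\Delta_i$ is the component of its own preimage that contains $x_i$. So $\psi(\Delta_i)=\Delta_i$. By \ref{S:cap}, $\psi$ agrees near $K_S$ with an element of $\Homeo_0(Q)$ that is the identity outside $S$. Precomposing $f$ with this element, we arrange that $f=h$ near $K_S$, without changing $f$ outside $S$. We do this for every $S$ that contains a critical point.

Let $M$ consist of the graphs $\TT_S$ and the remaining points of $Q$. A regular face contains no point of $Q$. A Levy face contains at least two, because it contains a disk $\Delta_i$. So $M$ is a multi-Tischler graph, and $f$ has the required form on its edges and regular faces.

Finally, let $B$ be a component of $S^2\setminus\bigcup K_S$. It contains no critical point. It is bounded by disjoint circles formed by Levy pairs, and near each of them $f|_{\overline B}$ agrees with the reflection of a Levy face. Extend $f|_{\overline B}$ to the sphere by self-homeomorphisms of the complementary disks. The extension is a local homeomorphism of $S^2$, and hence a homeomorphism. So $f$ maps $\overline B$ homeomorphically onto itself. The sets $\overline B$ make up $M^\mu$, and $f$ is a multi-Schottky map of $(M,f|_{M^\mu})$.
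\end{proof}

\subsection{Uniqueness of models}

\begin{proposition}\label{prop:unique}
Let $f$ and $f'$ be multi-Schottky maps of $(M,\mu)$ and $(M',\mu')$, with the same marked set $Q$. If $f$ and $f'$ are isotopic, then $M$ and $M'$ are isotopic rel.\ $Q$.
\end{proposition}

\begin{proof}
Fix a critical point $c$, and let $\TT$ and $\TT'$ be the components of $M$ and $M'$ that contain it. Every component with an edge contains a critical point. So by \ref{S:sys}, it is enough to show that $\TT$ and $\TT'$ have equally many edges in each isotopy class.

Remove a thin collar from each Levy face $D_i$ of $\TT$ to get a closed disk $\Delta_i$. After an isotopy of $\mu$, we may assume that $f$ maps each collar onto itself. Then $\partial\Delta_i$ is a Levy curve. Define disks $\Delta'_j$ for $\TT'$ in the same way.

Each $\partial\Delta'_j$ is a Levy curve of $f$. By Lemma~\ref{lem:levy} it can be moved into a face of $\TT$, and being essential, it then lies in some $D_i$. As $c\notin\Delta'_j$, this moves the whole disk $\Delta'_j$ into $D_i$. Thus every set $Q\cap\Delta'_j$ is contained in some $Q\cap\Delta_i$, and by symmetry the converse holds too. The sets in either family are non-empty and disjoint, so the families coincide. Nested disks with the same marked points have isotopic boundaries. By \ref{S:sys}, we may relabel and conjugate $f'$ and $M'$ by an element of $\Homeo_0(Q)$ so that $\Delta'_i=\Delta_i$ for all $i$. Let $S$ be the complement of these disks.

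Write $f'=f\circ\psi$ with $\psi\in\Homeo_0(Q)$. The curve $\psi(\partial\Delta_i)$ is a component of $f^{-1}(\partial\Delta_i)$ isotopic to $\partial\Delta_i$, so it equals $\partial\Delta_i$ by Lemma~\ref{lem:tree}. Hence $f_S\circ\psi$ is a capping of $f'$. Since $Q_S\subset Q$, the cappings of $f$ and $f'$ are isotopic.

The map $f_S$ sends each $\overline{D_i}$ homeomorphically onto itself and fixes $x_i$. By \ref{S:alex} and Remark~\ref{rem:cone}, it is isotopic to a Schottky map of the graph $T$ obtained from $\TT$ by replacing each Levy pair by two edges that meet at $x_i$. Define $T'$ likewise. By Lemma~\ref{lem:arcs}, $T$ and $T'$ are isotopic rel.\ $Q_S$. So are $\TT$ and $\TT'$, which are recovered by blowing up the edges through the $x_i$. Both lie in $S$, so corresponding edges are also isotopic rel.\ $Q$.
\end{proof}

\begin{lemma}\label{lem:mu}
Multi-Schottky maps $f$ and $f'$ of $(M,\mu)$ and $(M,\mu')$ are isotopic if and only if $\mu$ and $\mu'$ are isotopic on $M^\mu$ relative to the vertices.
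\end{lemma}

\begin{proof}
Set $\psi=(f|_{\overline A})^{-1}\circ f'$ on each closed face $\overline A$ of $M$. This defines a homeomorphism with $f'=f\circ\psi$. It preserves every vertex and edge, equals $\mu^{-1}\circ\mu'$ on $M^\mu$, and is the identity on the other edges. An isotopy from $\psi|_{M^\mu}$ to the identity extends over the regular faces by \ref{S:alex}. This proves one direction.

Conversely, let $f'=f\circ\psi_0$ with $\psi_0\in\Homeo_0(Q)$. We may assume that $M^\mu\ne\emptyset$, so that $\#Q\ge4$. The map $\psi_0\circ\psi^{-1}$ is a deck transformation of $f$, and so it is conformal for any complex structure pulled back by $f$. It fixes $Q$, and therefore $\psi=\psi_0$.

It remains to deform $\psi$ to the identity while preserving every vertex and edge. For a connected graph this is \ref{S:alex}. Otherwise, choose an arc $\alpha$ in a face that joins two components. The arc $\psi(\alpha)$ is isotopic to $\alpha$ and also misses the graph. The disks in \ref{S:bigon} contain no edge, since such an edge would have to join the endpoints of $\alpha$. So an isotopy that fixes the graph achieves $\psi(\alpha)=\alpha$. Add $\alpha$ to the graph and repeat until the graph is connected.
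\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Conjugating a pair by an orientation-preserving homeomorphism conjugates its multi-Schottky maps. So by Lemma~\ref{lem:mu}, isotopic pairs have isotopic multi-Schottky maps. By Proposition~\ref{prop:unique} and Lemma~\ref{lem:mu}, the converse holds. By Proposition~\ref{prop:exist}, every isotopy class of marked maps occurs. This proves the statement for isotopy classes.

For pairs as well as for maps, equivalence means isotopy after conjugation by an orientation-preserving homeomorphism. The statement for equivalence classes follows. Finally, we noted after Definition~\ref{def:multi} that $Q=C_f$ exactly when $M$ is reduced.
\end{proof}

\end{document}
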